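\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\exc}{\mathrm{exc}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\IK}{\mathbb K}
\newcommand{\IL}{\mathbb L}
\newcommand{\IN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
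\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The desingularization principle]
{The desingularization principle\\ by balls of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14E15, 32S45; Secondary 14E18}
\keywords{resolution of singularities, desingularization invariant,
maximal contact, arc}

\begin{abstract}
We give a short proof of the desingularization principle of Bierstone
and Milman, for every initial invariant satisfying their hypotheses, in
the algebraic and analytic categories. Local resolution data are compared
through the balls of arcs on which they are small. Independence of
maximal contact then follows from the ultrametric inequality. The
induction needs no test blowings-up, no homogenized ideals and no
transformation formulas for derivatives.
\end{abstract}

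\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the desingularization principle of Bierstone and Milman
\cite[Theorem 1.14]{BMda} (Theorem \ref{main} below). It says that a
local invariant $\io$, whose constant loci can be described by functions
with assigned multiplicities, is the first term of a sequence $\inv$ that
determines the centres of a canonical resolution. Canonical forms of
Hironaka's theorems on principalization and embedded desingularization
\cite{Hann} are applications \cite[\S1.6]{BMda}.

The recipe for $\inv$ is short. One restricts to a hypersurface of
maximal contact, counts some exceptional divisors, factors out the
others, takes an order, and repeats. The work lies in showing that the
result is independent of the choices and compatible with blowing up. Two
methods are in use for smooth centres. The first compares local data by
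their behaviour under all sequences of test blowings-up
\cite{Hid,V2,BMinv,BMda,BMfun}. The second, due to W{\l}odarczyk and
adapted by Koll\'ar, enlarges an ideal until any two hypersurfaces of
maximal contact are exchanged by an \'etale automorphism preserving it
\cite{W,Ko}. Both need the transformation of derivatives under blowing up
\cite{Gi}. There are shorter routes to resolution by weighted blowings-up
\cite{ATW,Br}, where a third method is available (see
\cite[\S1.1]{Wqe}). They do not give sequences of smooth centres on which
$\io$ is constant, so they do not prove the principle.

Our aim is to do this work by an elementary argument. We keep the recipe,
and we obtain the same invariant, with the same strong meaning of
invariance. No result from the theory of desingularization is assumed.

\subsection{Role of balls and of labels}
The proof rests on two devices.

\begin{enumerate}
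\item \emph{Balls.} A ball of level $k$ is the set of arcs that agree
with a given arc modulo $t^k$, where the exceptional coordinates are
compared by their ratios. To a function $h$ with assigned multiplicity
$d$ we attach the balls on which $\ord h\geq kd$. Local data are
equivalent if they have the same balls. One short argument (Theorem
\ref{key} and Corollary \ref{invariants}) then replaces the three
invariance results \cite[Propositions 4.8, 4.11, 4.24]{BMinv}, or
homogenization and gluing in \cite{W}. Equivalence survives a blowing-up
because the image of a ball is a union of balls. Passage to maximal
contact is just Taylor's formula, and the differential calculus of
\cite[Section 5]{BMda} or \cite[Section 3]{BMfun} is not needed.

\item \emph{Labels.} We label each exceptional divisor by the value of
$\inv$ on the centre that created it. The label decides whether the
divisor is counted or factored out. Labels are locally constant, so
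semicontinuity of the blocks of old divisors
\cite[Proposition 6.6]{BMinv} is automatic.
\end{enumerate}

The hypothesis on $\io$ is itself phrased in terms of test blowings-up.
We translate it into a statement about balls once, outside the induction
(Section 5). For the order of an ideal this step can be omitted.

\begin{remark}
\emph{Sources.} The recipe, the bounds on denominators and the treatment
of the monomial case are those of \cite{BMinv,BMda}; see also
\cite{V1,V2}. The blowings-up along an arc in \S5.1 are those which
compute the Nash multiplicities of Lejeune-Jalabert and Hickel
\cite{LJ,Hic}. Bravo, Encinas and Pascual-Escudero \cite{BEP1,BEP2} used
them to read Hironaka's order function from arcs. When there are no
divisors, our equivalence is a valuative form of the comparison of Rees
algebras by differential and integral closure \cite{BGV}. Balls are
essentially logarithmic jets (cf.\ \cite{KS}). The use of common
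coordinates on two maximal contact subspaces is borrowed from \cite{W}.
What is new, as far as we know, is Theorem \ref{key} and the use of balls
and labels to carry the whole induction.
\end{remark}

\subsection{The category of spaces}\label{spaces}
Let $\IK$ be a field of characteristic zero. We work with schemes of
finite type over $\IK$ and their closed points, or with analytic spaces
if $\IK$ is locally compact. The letter $M$ denotes a manifold, and $X$
denotes either a closed subspace of $M$ or an ideal of finite type in
$\cO_M$. We write $\mu_a(f)$ for the order of $f$ at $a$, and $x_H$ for
a local equation of a smooth hypersurface $H$.

Neighbourhoods are Zariski neighbourhoods. In the analytic case we follow
\cite[Remarks 1.11, 3.2]{BMda}: they are taken inside small coordinate
charts, and functions are quotients of functions on the chart. We can use
compact polydiscs as charts, with the ring of functions analytic near the
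polydisc (the Tate algebra, if $\IK$ is non-archimedean). This ring is
Noetherian (see \cite{Fr} for the archimedean case), so divisibility in
its local rings can be tested on Taylor series. The class of functions is
therefore preserved by differentiation, restriction, pull-back and exact
division, which are the operations that we use.

We consider sequences of local blowings-up
\begin{equation}\label{tower}
\cdots\longrightarrow M_{j+1}\stackrel{\s_{j+1}}{\longrightarrow}M_j
\longrightarrow\cdots\stackrel{\s_1}{\longrightarrow}M_0=M .
\end{equation}
Each $M_j$ carries the transform $X_j$ of $X$ (strict for a subspace,
weak for an ideal) and a finite set $E_j$ of smooth hypersurfaces with
normal crossings. The centre $C_j$ of $\s_{j+1}$ is smooth and has normal
crossings with $E_j$. The set $E_{j+1}$ consists of $\s_{j+1}^{-1}(C_j)$
and the strict transforms of the members of $E_j$. For $a\in M_j$, put
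$E(a)=\{H\in E_j: a\in H\}$.

Let $\la$ be a function with values in a partially ordered set. It is
\emph{upper-semicontinuous} if $\la\leq\la(a)$ near each point $a$. We
write $S_\la(a)$ for the germ of $\{\la=\la(a)\}$ at $a$. A blowing-up is
$\la$-\emph{admissible} if $\la$ is locally constant on its centre.

\subsection{Input data}
We recall the notions needed to state the theorem
\cite[1.10, 1.12, 2.2, 3.1]{BMda}.

\begin{definitions}
A \emph{presentation} of \emph{codimension} $p$ on an open set
$U\subset M$ is a triple $P=(N,\cH,\cE)$. Here $N\subset U$ is a closed
submanifold of codimension $p$, and $\cH$ is a finite set of pairs
$(h,d)$, where $h$ is a function on $N$ and the \emph{mark} $d$ is a
positive integer. The finite set $\cE$ consists of smooth hypersurfaces,
and at each point of $N$ the equations of those passing through it
restrict to part of a coordinate system on $N$. Put
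\[
\mu_P(x)=\min_{\cH}\frac{\mu_x(h)}{d},\qquad
S_P=\{x\in N:\ \mu_P(x)\geq1\}.
\]
Pairs with mark $\leq0$ impose no condition and are always discarded.
Rational marks, allowed in \cite{BMda}, are removed by replacing $(h,d)$
with $(h^n,nd)$.

A local blowing-up $\s$ is \emph{admissible for} $P$ if its centre is
smooth, lies in $S_P$ and has normal crossings with $\cE$. The
\emph{transform} $P'=(N',\cH',\cE')$ consists of the strict transform of
$N$, the pairs $(y_\exc^{-d}\,h\circ\s,\,d)$, and the strict transforms
of the members of $\cE$ together with the exceptional divisor
$\{y_\exc=0\}$. It is a presentation in each chart, and
$\s(S_{P'})\subset S_P$.
\end{definitions}

\begin{definitions}\label{test}
A \emph{test sequence} for $P$ at $a\in S_P$ is a finite succession of
the following moves.
\begin{enumerate}
\item[(i)] Make an admissible blowing-up, and pass to a point of
$S_{P'}$ over $a$.
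\item[(ii)] Take the product with a line, with coordinate $u$, add
$\{u=0\}$ to $\cE$, and pass to $(a,0)$.
\item[(iii)] Fix $H\in\cE$ through $a$ and make move (ii). Then, $m$
times, blow up the intersection of the latest divisor with the strict
transform of $H$, and pass to the point on the strict transform of $H$.
The result is the substitution $x_H=u^m\tilde x_H$.
\end{enumerate}
In (ii) and (iii), both $P$ and $X$ are pulled back.

Let $\io$ be a local invariant of $X$, defined on $M$, with values in a
partially ordered set. We say that $P$ \emph{presents} $\io$ \emph{at}
$a$ if the following two conditions hold at $a$, and again after every
test sequence. First, the germ of $S_P$ is $S_\io(a)$. Second, for every
admissible blowing-up and every $a'$ over $a$, we have $\io(a')=\io(a)$
if and only if $a'\in S_{P'}$. If $P$ presents $\io$ at all points of
$S_P$ near $a$, it is called \emph{semicoherent}.
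\end{definitions}

\begin{hypotheses}\label{hyp}
For every $X$:
\begin{enumerate}
\item $\io$ is upper-semicontinuous, and $\io(a')\leq\io(\s(a'))$ for
every $\io$-admissible local blowing-up $\s$.
\item Decreasing sequences of values of $\io$ are eventually constant.
\item At each point, $\io$ has a semicoherent presentation with
$\cE=\emptyset$.
\end{enumerate}
\end{hypotheses}

The codimension in (3) may vary from point to point. The standard
examples are the order of an ideal and the Hilbert--Samuel function
\cite[Examples 1.13]{BMda}. Their verification is not part of the
principle, and we do not repeat it.

\subsection{The desingularization principle}

\begin{theorem}\label{main}
Suppose that $\io$ satisfies Hypotheses \ref{hyp}. There is an invariant
\[
\inv(a)=(\io(a),s_1(a),\nu_2(a),\dots,s_q(a),\nu_{q+1}(a)),
\]
defined on $M_j$ whenever $\s_1,\dots,\s_j$ are $\inv$-admissible, in
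which $s_r\in\IN$, the $\nu_2,\dots,\nu_q$ are positive rationals and
$\nu_{q+1}\in\{0,\infty\}$. For the lexicographic order, it has the
following properties.
\begin{enumerate}
\item \emph{Semicontinuity.} $\inv$ is upper-semicontinuous on each
$M_j$, and $\inv(a)\leq\inv(\s_j(a))$ for $a\in M_j$, $j\geq1$.
\item \emph{Stabilization.} If $a_j=\s_{j+1}(a_{j+1})$ for all $j$, then
$\inv(a_j)$ is eventually constant.
\item \emph{Normal crossings.} $S_\inv(a)$ and $E(a)$ have simultaneous
normal crossings. If $\nu_{q+1}(a)=\infty$, the germ $S_\inv(a)$ is
smooth. If $\nu_{q+1}(a)=0$, every component $Z$ of $S_\inv(a)$ satisfies
\[
Z=S_\inv(a)\cap\bigcap\{H\in E(a):\ Z\subset H\}.
\]
\item \emph{Decrease.} Blow up a component of $S_\inv(a)$, and let $a'$
lie over $a$. If $\nu_{q+1}(a)=\infty$, then $\inv(a')<\inv(a)$. If
$\nu_{q+1}(a)=0$, then $(\inv(a'),\mu(a'))<(\inv(a),\mu(a))$, where
$\mu(a)\geq1$ is a further rational invariant.
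\end{enumerate}
Moreover, there is an integer $e_1(a)\geq1$, unchanged by blowing up as
long as $\io$ is unchanged, such that the finite values satisfy
$e_r!\,\nu_{r+1}(a)\in\IN$ and $e_q!\,\mu(a)\in\IN$, where
$e_{r+1}=\max\{e_r!,\,e_r!\,\nu_{r+1}(a)\}$.
\end{theorem}

Section 2 treats balls. The invariant is constructed, and the theorem
proved, in Section 3; the meaning of ``invariant'' is given in
\S\ref{meaning}. Section 4 is an example, and Section 5 contains the
translation of the hypothesis.

\section{The balls of a presentation}

\subsection{Definition of a ball}
Let $\IL$ be an algebraic closure of $\IK$ in the case of schemes, and
let $\IL=\IK$ in the analytic case. An \emph{arc} $\g$ at $a\in M$ is a
local $\IK$-homomorphism
\[
\widehat\cO_{M,a}\to\IL[\![t^{1/n}]\!],\qquad f\mapsto f(\g),
\]
for some $n$. It is given by an embedding of the residue field in $\IL$
and by the values of local coordinates centred at $a$, which are
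arbitrary series of positive order. We write $\ord$ for the order in $t$.
We write $\de\equiv\g\pmod{t^k}$ if $\ord(f(\de)-f(\g))\geq k$ for all
$f$. For arcs with the same embedding, this can be checked on
coordinates.

Let $\cE$ be a set of hypersurfaces with normal crossings. When working
at $a$, we ignore those that miss $a$.

\begin{definition}
Let $\g$ be an arc at $a$ lying in no member of $\cE$, and let $k>0$ be
rational. The \emph{ball} (or $\cE$-\emph{ball}) $B(\g,k)$ of
\emph{level} $k$ is the set of arcs $\de$ such that
\[
\de\equiv\g \quad\text{and}\quad
\frac{x_H(\de)}{x_H(\g)}\equiv1\ \ (H\in\cE) \pmod{t^k}.
\]
The level is part of the data.
\end{definition}

This does not depend on the equations $x_H$. Every arc of a ball $B$ can
serve as its centre. The order of $x_H$ is constant on $B$, and we denote
it by $\ord x_H(B)$. For any function $f$, the inequality $\ord f\geq k$
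holds on all of $B$ or nowhere on $B$.

Let $P=(N,\cH,\cE)$ be a presentation. We write $B\cap N$ for the set of
arcs of $B$ that lie in $N$. If $a\in N$, choose functions $y=(y_i)$
which include the $x_H$ and restrict to coordinates on $N$. The
\emph{projection} $\g_N$ of $\g$ is the arc of $N$ with the same
embedding and with $y(\g_N)=y(\g)$. Then
\begin{equation}\label{meet}
B(\g,k)\text{ meets }N\iff\ord\cI_N(\g)\geq k\iff\g_N\in B(\g,k).
\end{equation}
Indeed, the first condition implies the second, by the preceding
paragraph. The second implies the third, because $y$ and equations of
$N$ together form coordinates on $M$. The third clearly implies the
first. If $a\notin N$, the first two conditions are both false.

\subsection{Equivalence of presentations}

\begin{definitions}
For an arc $\g$ of $N$, and for a ball $B$ that meets $N$, put
\[
\ord_P\g=\min_{\cH}\frac{\ord h(\g)}{d},\qquad
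v_P(B)=\inf_{\g\in B\cap N}\ord_P\g .
\]
A ball $B$ of level $k$ is a $P$-\emph{ball} if it meets $N$ and
$v_P(B)\geq k$. Two presentations $P$ and $Q$, of any codimensions, are
\emph{equivalent at} $a$ if they have the same divisors through $a$ and
the $P$-balls at $a$ are the same as the $Q$-balls.
\end{definitions}

A \emph{unit ball} is a ball of level $1$ on which the maximal ideal of
$a$ has order $\geq1$. If $a\in N$, every unit ball meets $N$, and
\begin{equation}\label{mu}
\mu_P(a)=\min\{v_P(B):\ B\text{ a unit ball}\},
\end{equation}
since the minimum is attained on a general line in the coordinates of
$N$. Thus $a\in S_P$ if and only if every unit ball at $a$ is a $P$-ball.
In particular, this condition depends only on the equivalence class.

The following theorem expresses independence of maximal contact.

\begin{theorem}\label{key}
Let $P$ and $Q$ be equivalent at $a$ and of the same codimension. Then
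$v_P(B)=v_Q(B)$ for every $P$-ball $B$ at $a$.
\end{theorem}

\begin{proof}
Let $N$ and $L$ be the submanifolds of $P$ and $Q$. By adding general
linear forms to the $x_H$, we get a single system $y$ which restricts to
coordinates on both. Let $k$ be the level of $B$, and let $m$ be rational
with $k\leq m\leq v_P(B)$. Let $\g\in B\cap L$.

By \eqref{meet}, $\g_N\in B$. Hence $B(\g_N,m)\subset B$, and so
$B(\g_N,m)$ is a $P$-ball. It is therefore a $Q$-ball. In particular it
meets $L$, so it contains the projection of $\g_N$ to $L$, which is $\g$.
Thus $\ord_Q\g\geq m$. This shows that $v_Q(B)\geq v_P(B)$, and the
theorem follows by symmetry.
\end{proof}

\subsection{Invariants of a presentation}
Let $a\in S_P$. Replacing $(h,d)$ by $(h^n,nd)$ does not change $\ord_P$
and commutes with transforms, so here we can assume that all marks equal
$d$. If every $h$ vanishes near $a$, put $\nu_P(a)=\infty$ and $P^+=P$.
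Otherwise write
\begin{equation}\label{factor}
h=D^dg_h,\qquad D=\prod_{H\in\cE}x_H^{\mu_H},
\end{equation}
where $D^d$ is the greatest monomial in the $x_H$ dividing every $h$ at
$a$. The \emph{residual multiplicity} is
$\nu=\nu_P(a)=\min_h\mu_a(g_h)/d$, and the \emph{companion} of $P$ at
$a$ is
\[
P^+=\bigl(N,\ \{(g_h,\nu d)\}\cup\{(D^d,(1-\nu)d)\},\ \cE\bigr).
\]
Note that $\nu=\mu_P(a)-\sum\mu_H$. If $0<\nu<\infty$, then
$\mu_{P^+}(a)=1$.

\begin{corollary}\label{invariants}
The numbers $\mu_P(a)$, $\mu_H$ and $\nu_P(a)$, and the $P^+$-balls at
$a$, depend only on the codimension of $P$ and its equivalence class at
$a$.
\end{corollary}

\begin{proof}
By Theorem \ref{key}, it suffices to express them by the values of $v_P$
on $P$-balls. For $\mu_P(a)$ this is \eqref{mu}, which also settles the
case $\nu=\infty$. Next,
\[
\mu_H=\inf\{v_P(B)/\ord x_H(B):\ B\text{ a unit ball}\}.
\]
The inequality $\leq$ is clear. For the other, take the arc of $N$ on
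which $x_H=t^m$ and the other coordinates follow a general line. Some
$g_h$ is not divisible by $x_H$, so $\ord_P=m\mu_H+O(1)$ on this arc as
$m\to\infty$. Finally, a ball $B$ of level $k$ is a $P^+$-ball if and
only if it meets $N$ and
\[
v_P(B)\ \geq\ \ord D(B)+\nu k\ \geq\ k ,
\]
and such a ball is a $P$-ball.
\end{proof}

\begin{lemma}\label{companion}
Let $\nu=\nu_P(a)$. On a small enough neighbourhood of $a$:
\begin{enumerate}
\item $\nu_P\leq\nu$ on $S_P$, with equality precisely on $S_{P^+}$,
which is contained in $S_P$. Up to units, $P^+$ is the companion of $P$
at every point of $S_{P^+}$.
\item If $\s$ is admissible for $P^+$, then (1) holds for $P'$ and
$(P^+)'$, with the same $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $\nu=\infty$ is trivial. Otherwise, shrink the neighbourhood so
that each $H\cap N$ is irreducible and contains $a$, and so that some
$g_h$ has order $\leq\nu d$ everywhere. Then the following holds.
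\begin{itemize}
\item[$(*)$] At every $x\in N$, the $g_h$ have no common factor $x_H$
with $x\in H$, and $\min\mu_x(g_h)\leq\nu d$.
\end{itemize}
So $\mu_P(x)=\mu_x(D)+\nu_P(x)$, with $\nu_P(x)\leq\nu$. The conditions
defining $S_{P^+}$ are $\nu_P(x)\geq\nu$ and $\mu_x(D)\geq1-\nu$. Thus
$(*)$ implies (1).

For (2), we check $(*)$ for the factorization $h'=(D')^dg_h'$, where
\[
g_h'=y_\exc^{-\nu d}\,g_h\circ\s,\qquad D'=y_\exc^{\nu-1}\,D\circ\s .
\]
At a point $x$ of the centre, some $g_h$ has order exactly $\nu d$, and
this is also its order along the centre. On a chart of the fibre of
$N'\to N$ over $x$, the function $g_h'$ is the dehomogenized initial form
of $g_h$, a nonzero polynomial of degree $\leq\nu d$. So at each point of
the fibre, $g_h'$ has order $\leq\nu d$ and is not divisible by $y_\exc$.
The rest of $(*)$ holds because $\s$ is an isomorphism outside the
exceptional divisor.
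\end{proof}

\subsection{Transforms of a presentation}

\begin{lemma}\label{operations}
Let $P$ and $Q$ be equivalent at $a$. They remain equivalent
\begin{enumerate}
\item after adjoining to each the restriction of $(f,1)$, where $f$ is a
function on $M$;
\item after replacing $\cE$ by a subset $\cF$;
\item at every point $a'$ over $a$, after a blowing-up $\s$ admissible
for both.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we describe the new balls in terms of the $P$-balls.

(1) The new balls of level $k$ are the $P$-balls of level $k$ on which
$\ord f\geq k$.

(2) An $\cF$-ball $B$ of level $k$ is a ball of $(N,\cH,\cF)$ if and only
if all $\cE$-balls of level $k$ inside it are $P$-balls. This follows
from \eqref{meet}, since these balls cover $B$ except for the arcs lying
in some $H\in\cE$. Such an arc of $B\cap N$ is a limit of other arcs of
$B\cap N$: add a high power of $t$ to its vanishing coordinates $x_H$.

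(3) We can assume that $a$ lies in the centre. Choose coordinates $x_i$
which include the $x_H$, such that the centre is
$\{x_1=\dots=x_l=0\}$ and $y_\exc=x_1$ at $a'$. Then
\[
x_1,\ x_2/x_1,\ \dots,\ x_l/x_1,\ x_{l+1},\ \dots
\]
are coordinates near $a'$, and they include equations of the members of
$\cE'$ through $a'$. Let $B'$ be a ball of level $k$ at $a'$, and put
$e=\ord x_1(B')$.

We claim that $\s(B')$ is a union of balls of level $k+e$. Let
$\g'\in B'$, $\g=\s(\g')$ and $\de\in B(\g,k+e)$. The ratios
$x_1(\de)/x_1(\g)$ and $x_H(\de)/x_H(\g)$ are $\equiv1\pmod{t^k}$, and
$(x_i/x_1)(\de)\equiv(x_i/x_1)(\g)\pmod{t^k}$ for $i\leq l$. So $\de$
lifts to an arc of $B'$, as claimed. Now
\[
\ord\cI_{N'}(\g')=\ord\cI_N(\g)-e,\qquad \ord_{P'}\g'=\ord_P\g-e,
\]
the latter for $\g'$ in $N'$. By \eqref{meet}, $B'$ is a $P'$-ball if and
only if all balls of level $k+e$ in $\s(B')$ are $P$-balls.
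\end{proof}

\subsection{Change of codimension}
Let $h$ be a function and $\g$ an arc on $N$, and let $k_i>0$ be
rational. Let $\de$ range over the arcs of $N$ with the same embedding as
$\g$ and with $y_i(\de)\equiv y_i(\g)\pmod{t^{k_i}}$. Taylor's formula
gives
\begin{equation}\label{taylor}
\min_\de\ \ord h(\de)=
\min_\al\Bigl(\ord\p^\al h(\g)+\sum k_i\al_i\Bigr).
\end{equation}
To attain the minimum, take $y_i(\de)=y_i(\g)+c_it^{k_i}$ with
$c_i\in\IL$ general. The finitely many terms of lowest order then do not
cancel.

\begin{lemma}\label{codim}
Let $P$ have codimension $p$, and let $a\in S_P$. There is a presentation
$Q$, equivalent to $P$ at all points near $a$,
\begin{enumerate}
\item of codimension $p+1$, if $\cE=\emptyset$ and $\mu_P(a)=1$;
\item of codimension $p-1$, if $p>0$.
\end{enumerate}
Any bound $e\geq1$ for the marks of $P$ is also a bound for those of $Q$.
\end{lemma}

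\begin{proof}
(1) Some $(h,d)\in\cH$ has $\mu_a(h)=d$, so some derivative $z$ of $h$ of
order $d-1$ has $\mu_a(z)=1$. Let $L=\{z=0\}\subset N$, and let $Q$
consist of all pairs $(\p^\al h|_L,\,d-|\al|)$, where $(h,d)\in\cH$ and
$|\al|<d$. By \eqref{taylor}, if $B$ has level $k$ and $\g$ is any arc of
$B\cap N$, then $B$ is a $P$-ball if and only if
$\ord\p^\al h(\g)\geq k(d-|\al|)$ for all these $h$ and $\al$. In
particular, a $P$-ball has $\ord z(\g)\geq k$, and so meets $L$. Taking
$\g$ in $L$, we see that $P$ and $Q$ have the same balls.

(2) Take coordinates $(y,z,w)$, with the $x_H$ among the $y_i$, where $z$
is a single variable and $N=\{z=w=0\}$. Extend each $h$ to $L=\{w=0\}$.
Let $Q$ consist of $(z,1)$ and the pairs $(\tilde h,d)$ on $L$, where
$\tilde h=\sum_{i<d}(-z)^i\p_z^ih/i!$. Every $Q$-ball meets $N$. If a
ball $B$ of level $k$ meets $N$ and $\g\in B\cap L$, then $\g_N\in B$ and
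$\tilde h(\g)\equiv h(\g_N)\pmod{t^{kd}}$. So again the balls are the
same.
\end{proof}

The last result of this section serves only to start the induction. It is
proved in Section 5, using \eqref{meet} and \eqref{taylor} alone.

\begin{theorem}\label{start}
If $P$ and $Q$ both present $\io$ at $a$, with the same divisors, then
they are equivalent at $a$.
\end{theorem}

\section{The invariant and the desingularization principle}

Fix $j$. We assume, by induction, that $\inv$ is defined on
$M_0,\dots,M_{j-1}$ and that $\s_1,\dots,\s_j$ are $\inv$-admissible. We
construct the truncations
\[
\inv_{1/2}=\io,\qquad \inv_r=(\inv_{r-1/2},s_r),\qquad
\inv_{r+1/2}=(\inv_r,\nu_{r+1})
\]
one at a time, on all of $M_0,\dots,M_j$ together. The values on $M_i$
will involve only $\s_1,\dots,\s_i$. They therefore agree with those
already defined, and each truncation is locally constant on each centre.
Once an entry $\nu$ equals $0$ or $\infty$ at a point, the sequence stops
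there, and the data at that point are no longer changed. We write $\s$
for any of the $\s_i$.

\subsection{Labels and models}
Suppose that $H\in E(a)$ is the transform of $\s_{i+1}^{-1}(C_i)$. The
\emph{label} of $H$ at $a$ is the value of $\inv$ at the image of $a$ in
$C_i$. Divisors coming from $E_0$ have no label. Put $\cE_0(a)=E(a)$ and,
for $r\geq1$,
\begin{align*}
\cE_r(a)&=\{H\in E(a):\text{ the label of $H$ begins with }
\inv_{r-1/2}(a)\},\\
E^r(a)&=\cE_{r-1}(a)\setminus\cE_r(a),\qquad s_r(a)=\#E^r(a).
\end{align*}
Labels are locally constant and pass to strict transforms. So the
following statements hold on each level set of $\inv_{r-1/2}$.
\begin{itemize}
\item[(L1)] For $x$ near $a$, we have $\cE_r(x)=\cE_r(a)\cap E(x)$ and
$E^r(x)=E^r(a)\cap E(x)$.
\item[(L2)] For $a'$ over $a$, a strict transform $H'$ through $a'$ lies
in $\cE_r(a')$ if and only if $H\in\cE_r(a)$, and likewise for $E^r$. The
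exceptional divisor, if it contains $a'$, lies in $\cE_r(a')$.
\end{itemize}

\begin{definitions}
Let $\la$ be a truncation. Suppose that to each point $x$ we have
assigned a set $\cE(x)\subset E(x)$ and a set $\cB(x)$ of
$\cE(x)$-balls. A presentation $P$ on $U$ is a \emph{model} for a value
$\la_0$ if:
\begin{enumerate}
\item $\la\leq\la_0$ on $U$, with equality precisely on $S_P$;
\item at each $x\in S_P$, the divisors of $P$ are $\cE(x)$ and the
$P$-balls are $\cB(x)$.
\end{enumerate}
A \emph{model at} $a$ is a model for $\la(a)$ on a neighbourhood of $a$.
After shrinking, the next blowing-up is admissible for it. We say that
$\la$ \emph{has models} if at each point $a$ there is a model whose
transform is again a model for $\la(a)$. (In year $j$, the condition on
the transform is void.)
\end{definitions}

\begin{remarks}\label{models}
(1) If $\la$ has models, it is upper-semicontinuous and
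$\la(a)\leq\la(\s(a))$. Moreover, the transform of \emph{every} model is
then a model, after shrinking. This follows from Lemma
\ref{operations}(3), because the $P'$-balls determine $S_{P'}$.

(2) Call $a$ a \emph{birth point} of $\la$ if $a\in M_0$ or
$\la(a)<\la(\s(a))$. Each point lies over a birth point with the same
value (possibly itself). By (1), if there are models of a given
codimension at the birth points of a value, there are such models at all
points with that value.

(3) At a birth point $a$ of $\la=\inv_{r-1/2}$, we have
$\cE_r(a)=\emptyset$. Indeed, every label at $a$ begins with a value
$\geq\la(\s(a))>\la(a)$.
\end{remarks}

\subsection{The inductive construction}\label{construction}
We begin with $\io$ and the divisors $\cE_1$. At a birth point,
Hypothesis \ref{hyp}(3) gives a semicoherent presentation with divisors
$\cE_1(a)=\emptyset$. By Definitions \ref{test}, Hypothesis \ref{hyp}(1)
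and (L2), its successive transforms are semicoherent presentations of
$\io$, with divisors $\cE_1$, wherever $\io$ keeps its value. Let
$\cB(x)$ be the set of balls of any presentation of $\io$ at $x$ with
divisors $\cE_1(x)$. This is well defined by Theorem \ref{start}, so
$\io$ has models. (For the order of an ideal, we can instead use the
presentation given by generators, each marked by the order. Its balls are
evidently independent of the generators.)

By Lemma \ref{codim}(2), there are always models of codimension $c=0$. If
each presentation in Hypothesis \ref{hyp}(3) has positive codimension or
has $\mu_P(a)=1$, the same lemma gives models of codimension $c=1$. Fix a
possible value of $c$. It may depend on the value of $\io$, but on
nothing else.

Now assume that $\inv_{r-1/2}$ has models, with divisors $\cE_r$ and of
codimension $c+r-1$. We establish the same for $r+1$ in three steps.

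\medskip\noindent
\emph{Step 1. Counting in.} Let $P$ be such a model at $a$. Form $Q$ by
adjoining the pairs $(x_H|_N,1)$, $H\in E^r(a)$, and let the new $\cB(a)$
be the set of $Q$-balls. By Lemma \ref{operations}(1), it does not depend
on $P$. By (L1), $Q$ is a model for $\inv_r(a)$ near $a$. The next centre
is locally contained in $S_Q$, hence in each $H\in E^r(a)$. So $Q'$ is
obtained from $P'$ by adjoining equations of the strict transforms of
these $H$, and it is a model by (L2). Thus $\inv_r$ has models.

\medskip\noindent
\emph{Step 2. Factoring out.} Put $\nu_{r+1}(a)=\nu_Q(a)$, and let the
new $\cB(a)$ be the set of $Q^+$-balls. By Corollary \ref{invariants},
every model of $\inv_r$ of codimension $c+r-1$ gives the same result. We
can therefore use $Q$ at all points of $S_Q$, and $Q'$ at all points of
$S_{Q'}$. Lemma \ref{companion} then says that $Q^+$ and $(Q^+)'$ are
models for $\inv_{r+1/2}(a)$. Thus $\inv_{r+1/2}$ has models, with
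divisors $\cE_r$. If $\nu_{r+1}(a)$ is $0$ or $\infty$, we stop, and put
$q=r$ and $\mu(a)=\mu_Q(a)$.

\medskip\noindent
\emph{Step 3. Maximal contact.} Otherwise, replace $\cE_r$ by $\cE_{r+1}$
in these models. By Lemma \ref{operations}(2), the resulting sets of
balls are well defined. By (L1) and (L2), $\inv_{r+1/2}$ still has
models. At a birth point $a$ we have $\cE_{r+1}(a)=\emptyset$ and
$\mu_{Q^+}(a)=1$, so Lemma \ref{codim}(1) gives a model of codimension
$c+r$. By Remark \ref{models}(2), there is such a model at every point
where the sequence has not stopped.

\medskip
If $\dim N=0$, then $\nu_{r+1}(a)=\infty$. So the construction ends, with
$c+q-1\leq\dim_aM_j$.

\subsection{Proof of Theorem \ref{main}}
(1) \emph{Semicontinuity.} This holds because $\inv$ has models.

\smallskip
(2) \emph{Stabilization.} Let $e_1(a)$ bound the marks of a model of
$\io$ of codimension $c$ at the birth point under $a$. Transforms, Step 1
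and Step 3 preserve a bound on the marks. If the marks of $Q$ are at most
$e_r$, we can take $d=e_r!$ in Step 2. Then $\nu_{r+1}(a)$ and $\mu_Q(a)$
lie in $\frac1d\IN\cup\{\infty\}$, and the marks of $Q^+$ are at most
$e_{r+1}$. This proves the assertion on denominators.

The sequence $\inv(a_j)$ is nonincreasing, and its terms have bounded
length. The first entry stabilizes by Hypothesis \ref{hyp}(2). Once some
initial entries have stabilized, the next entry is nonincreasing and has
bounded denominator, so it stabilizes too.

\smallskip
(3) \emph{Normal crossings.} Let $Q=(N,\cH,\cE_q(a))$ be the last model
of Step 1, so that $S=S_\inv(a)$ is the germ of $S_{Q^+}$. If
$\nu_{q+1}(a)=\infty$, then $S=N$. If $\nu_{q+1}(a)=0$, then
$S=\{x\in N:\mu_x(D)\geq1\}$, with $D$ as in \eqref{factor}. Its
components are
\[
Z_I=N\cap\bigcap_{H\in I}H,
\]
where $I\subset\cE_q(a)$ is minimal subject to
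$\sum_{H\in I}\mu_H\geq1$. This gives the formula for $Z$.

It remains to find coordinates adapted to all of $E(a)$. Take coordinates
$(y,z)$ with $N=\{z=0\}$ and with the $x_H$, $H\in\cE_q(a)$, among the
$y_i$. The ideal of $S$ is $(z)+J$, where $J$ is generated by monomials
in these $x_H$. Every other divisor $F\in E(a)$ contains $S$, by (L1),
since $s_1,\dots,s_q$ are constant on $S$. So
$x_F\equiv\sum_ib_{Fi}z_i\pmod J$. As $E(a)$ has normal crossings, the
rows of $(b_{Fi}(a))$ are independent. We can therefore replace some of
the $z_i$ by the $x_F$ without changing the ideal $(z)+J$. In the new
coordinates, $S$ is a union of coordinate subspaces and $E(a)$ consists
of coordinate hyperplanes.

\smallskip
(4) \emph{Decrease.} The blowing-up is admissible by (3). Suppose that
$\inv(a')=\inv(a)$, so that $a'\in N'$. If $\nu_{q+1}(a)=\infty$, the
centre is $N$ and $N'$ is empty, a contradiction. Otherwise the centre is
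some $Z_I$, and $\mu(a)=\sum\mu_H$. The strict transform of some $F\in I$
misses $a'$. In the monomial $D'=y_\exc^{-1}D\circ\s$, the exceptional
divisor has exponent $\sum_{H\in I}\mu_H-1$, which is less than $\mu_F$
because $I$ is minimal. The other exponents are unchanged. Hence
$\mu(a')<\mu(a)$. \qed

\subsection{Meaning of invariance}\label{meaning}
The first set of balls at $a$ depends only on the germ of $X_j$ in $M_j$
and on $\cE_1(a)$. Each later set of balls, and each residual
multiplicity, is determined by the preceding set of balls and by the
blocks $E^r(a)$. So $\inv(a)$ and $\mu(a)$ depend only on the local
isomorphism class at $a$ of
\[
(M_j,\ X_j,\ E(a),\ E^1(a),\dots,E^q(a)).
\]
This is invariance in the strong sense of \cite[\S3.5]{BMda}.

\begin{remark}
For $c=1$ we get the invariant of \cite[\S\S3.2, 6.1.1]{BMda}. A label
begins with $\inv_{r-1/2}(a)$ exactly when the divisor appeared after the
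birth of that value, so our blocks are those of
\cite[Definitions 1.15]{BMda}. The presentations constructed there, by
adjoining divisors, taking companions, restricting derivatives and
transforming, are among our models. The entries $\nu_r=1$ inserted in
\cite[\S6.1.1]{BMda} appear here automatically, since the presentation in
Lemma \ref{codim}(2) has $\nu=1$ and is its own companion.
\end{remark}

\section{Worked example}

We follow the surface $z^2=x^2y^3$ of \cite[Example 1.3]{BMda}, taking
$\io$ to be the order and $c=1$. All values are computed at the origin of
the chart. Nothing in this section is needed for the proof.

\subsection*{Year zero}
A model of $\inv_1$ is $(x^2y^3,2)$ on $\{z=0\}$. Its companion
$(x^2y^3,5)$ has the same balls as $\{(x,1),(y,1)\}$. So
$\inv=(2,0,\frac52,0,1,0,\infty)$. We blow up the origin, and this value
becomes the label of the exceptional divisor $H_1$.

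\subsection*{Year one}
In the chart given by $(xy,y,yz)$, the equation is unchanged and
$H_1=\{y=0\}$. Its label begins with $2$, so $H_1\in\cE_1$. Let $Q$ be
the model $(x^2y^3,2)$ on $\{z=0\}$. If $B=B(\g,k)$ meets $\{z=0\}$, then
\[
v_Q(B)=\min\{\ord x(\g),k\}+\tfrac32\ord y(\g).
\]
Another model is $\{(x^2y^3(y-1),2),(xy^2,1)\}$ on $\{z=xy^2\}$, and it
gives the same formula, as Theorem \ref{key} predicts. We read off
$\mu_{H_1}=\frac32$ and $\nu_2=1$. The label of $H_1$ does not begin with
$(2,0,1)$, so $s_2=1$, and $\inv=(2,0,1,1,1,0,\infty)$. The centre is
again the origin.

\subsection*{Year two}
In the chart given by $(x,xy,xz)$, the equation is $z^2=x^3y^3$. Both
labels begin with $2$, so both divisors are factored out. Thus
$\inv=(2,0,0)$ and $\mu=3$.

\section{From test sequences to balls}

We prove Theorem \ref{start}. Let $P$ present $\io$ at $a$. Take
coordinates $(y,z)$ centred at $a$, with $N=\{z=0\}$ and with the $x_H$
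among the $y_i$. Let $\g$ be an arc such that each $l_H=\ord x_H(\g)$ is
finite. For $\ep\geq0$ not exceeding any $l_H$, let $w_P(\g,\ep)$ be the
least of the numbers
\[
\ord z(\g),\qquad
\frac{\ord\p^\al h(\g_N)+\sum_H\al_H(l_H-\ep)}{d-|\al|}
\quad\bigl((h,d)\in\cH,\ |\al|<d\bigr),
\]
where $\al_H$ is the entry of $\al$ belonging to $x_H$. The ratio
condition in $B(\g,k)$ says that
$x_H(\de)\equiv x_H(\g)\pmod{t^{k+l_H}}$. So, by \eqref{meet} and
\eqref{taylor},
\begin{equation}\label{w}
B(\g,k)\text{ is a $P$-ball}\iff k\leq w_P(\g,0).
\end{equation}

\subsection{Balls without divisors}
We first show that $\io$ determines the balls of
$P_\emptyset=(N,\cH,\emptyset)$. Consider an $\emptyset$-ball $B(\g,k)$.
After substituting $t^n$ for $t$, which multiplies all orders and levels
by $n$, we can assume that $k$ and the exponents in $\g$ are integers.

Take the product with a line, with coordinate $t$. Blow up $a_0=(a,0)$,
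then the point $a_1$ on the lifted graph of $\g$, and so on. A point has
normal crossings with any divisors. So this is a test sequence as long as
each $a_i$ lies in $S_{P_i}$, where $P_i$ denotes the transform of $P$.

At $a_i$ there are formal coordinates $(t,Y,Z)$ over $\IL$ with
$y=y(\g)+t^iY$ and $z=z(\g)+t^iZ$. The transform of $N$ is
$\{t^{-i}z=0\}$, and it contains $a_i$ if and only if
$\ord z(\g)\geq i+1$. In that case the transform of $h$ is
\[
t^{-id}\,h(y(\g)+t^iY)=
\sum_\al t^{-i(d-|\al|)}\,\p^\al h(\g_N)\,\frac{Y^\al}{\al!}.
\]
It has order $\geq d$ at $a_i$ if and only if
$\ord\p^\al h(\g_N)\geq(i+1)(d-|\al|)$ whenever $|\al|<d$. Thus
$a_i\in S_{P_i}$ if and only if $i+1\leq w_{P_\emptyset}(\g,0)$. By
\eqref{w} and Definitions \ref{test}, $B(\g,k)$ is a $P_\emptyset$-ball
if and only if $\io(a_0)=\dots=\io(a_{k-1})$. This condition does not
involve $P$.

\subsection{Balls with divisors}
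Let $\ep=1/n$, where all $nl_H$ are integers. For each $H$, make move
(iii) of Definitions \ref{test} with $m=nl_H-1$. The composite $\pi$ is
the substitution $x_H=u_H^{\,nl_H-1}\tilde x_H$. Lift $\g$ to the arc
$\tilde\g$ on which $u_H=t^\ep$. Then $\ord\tilde x_H(\tilde\g)=\ep$.

Let $k>\ep$. The $\emptyset$-ball $B(\tilde\g,k)$ meets $\pi^{-1}(N)$ if
and only if $\ord z(\g)\geq k$. In this ball, $u_H$ and $\tilde x_H$ vary
by arbitrary factors $\equiv1\pmod{t^{k-\ep}}$. So $\pi$ maps its
intersection with $\pi^{-1}(N)$, if nonempty, onto the set of arcs of $N$
that agree with $\g$ modulo $t^{k+l_H-\ep}$ in each $x_H$, and modulo
$t^k$ in the other $y_i$. By \eqref{taylor}, $B(\tilde\g,k)$ is a ball of
$(\pi^*P)_\emptyset$ if and only if $k\leq w_P(\g,\ep)$. (The terms with
$|\al|\geq d$ impose no condition, since $l_H\geq\ep$.)

The same holds for $Q$, with the same $\pi$ and $\tilde\g$. Both
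pull-backs present $\io$, so \S5.1 gives
\[
k\leq w_P(\g,\ep)\iff k\leq w_Q(\g,\ep),\qquad
\text{for all rational }k>\ep .
\]
Each $w$ is a minimum of finitely many affine functions of $\ep$, or is
identically $\infty$. Letting $\ep\to0$, we get $w_P(\g,0)=w_Q(\g,0)$.
By \eqref{w}, $P$ and $Q$ are equivalent at $a$. \qed

\end{document}
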